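\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\grad}{\nabla}
\newcommand{\lap}{\Delta}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bd}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\m}{\mathfrak m}
\newcommand{\madm}{m_{\operatorname{ADM}}}
\newcommand{\E}{\mathcal E}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\area}{\operatorname{Area}}
\newcommand{\ric}{\operatorname{Ric}}
\renewcommand{\div}{\operatorname{div}}

\title{An Additive $p$-Penrose Inequality for Several Black Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be an asymptotically flat 3-manifold with non-negative scalar curvature, bounded by a horizon with any number of components. To each component we assign the mass of the Schwarzschild horizon that carries the same flux of the $p$-capacitary potential. For $2<p<3$, we prove that the ADM mass is at least the sum of these masses, with equality only on Schwarzschild. The case of one component is the sharp $p$-Penrose inequality. The bound is optimal for every choice of the individual masses, and it fails for $1<p<2$. We also show that the normalized $p$-capacity of a connected horizon is non-increasing in $p$, which answers a question of Mazurowski and Yao.
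\end{abstract}

\maketitle

\section{Introduction}

An asymptotically flat 3-manifold $(M,g)$ with non-negative scalar curvature describes an isolated gravitating system at a moment of time symmetry, and the components of an outermost minimal boundary $\Sigma$ represent its black holes. The Positive Mass Theorem \cite{SY79} gives $\madm\ge 0$. The Riemannian Penrose Inequality of Huisken-Ilmanen \cite{HI} and Bray \cite{Bray} improves this to $\madm\ge\sqrt{\area(\Sigma)/16\pi}$.

If $\Sigma$ has components $\Sigma_1,\dots,\Sigma_N$, one would like to bound the total mass by a \emph{sum} of masses, one for each black hole. Gibbons \cite{Gibbons} conjectured such a bound, which in the absence of charge reads
\[
\madm\ge\sum_{i=1}^N\sqrt{\frac{\area(\Sigma_i)}{16\pi}}.
\]
Dain, Weinstein, and Yamada \cite{DWY} showed that this is false, because distant black holes have negative interaction energy \cite{BL}. On the other hand, Bray's mass-capacity inequality \cite{Bray} is additive. It bounds the mass by the flux of a harmonic function through $\Sigma$, and this flux is a sum over the components.

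The $p$-capacities, $1<p<3$, form a scale which contains the harmonic capacity and recovers the area as $p\to1$. The following results relate them to the mass.
\begin{itemize}
\item Xiao \cite{Xiao}, extending work of Bray and Miao \cite{BM}, used inverse mean curvature flow to prove the sharp $p$-Penrose inequality for a connected boundary.
\item Mazurowski and Yao \cite{MY}, and independently Xia, Yin, and Zhou \cite{XYZ}, reproved it by means of monotone quantities for $p$-harmonic functions modeled on Schwarzschild. This built on \cite{Stern}, \cite{AMMO}, and \cite{Miao}, among other works.
\item Benatti, Fogagnolo, and Mazzieri \cite{BFM} obtained a version for the isoperimetric mass. There are also recent versions for half-spaces \cite{XYZ2} and for metrics on $\R^3\setminus\{0\}$ \cite{Park}.
\end{itemize}
These arguments rely on connected level sets, and so they see a single black hole. In this paper we prove a sharp additive inequality for any number of black holes in the range $2<p<3$.

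Throughout, $(M^3,g)$ is complete, connected, and orientable, and has one end. In this end $g_{ij}-\delta_{ij}=O_2(|x|^{-\beta})$ for some $\beta>\frac12$, and the scalar curvature is integrable. The boundary $\Sigma$ is compact, with components $\Sigma_1,\dots,\Sigma_N$. Given $1<p<3$, the $p$-capacitary potential $u$ solves
\begin{equation}\label{u-pde}
\lap_pu=0\ \text{ on }M,\qquad u=1\ \text{ on }\Sigma,\qquad u\to0\ \text{ at infinity}.
\end{equation}
It is positive and $C^1$ up to the boundary, and $|\grad u|>0$ on $\Sigma$ by the Hopf lemma.

\begin{definition}
The $p$-flux through $\Sigma_i$ and the $p$-capacity of $\Sigma$ are
\[
C_{p,i}=\int_{\Sigma_i}|\grad u|^{p-1}\,da,\qquad C_p=\sum_{i=1}^NC_{p,i}.
\]
As in \cite{MY}, write $K_p$ for the value of $C_p$ on the Schwarzschild exterior of mass 2. Set
\[
\m_{p,i}=2\left(\frac{C_{p,i}}{K_p}\right)^{\frac1{3-p}},\qquad \m_p=2\left(\frac{C_p}{K_p}\right)^{\frac1{3-p}}.
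\]
\end{definition}

Recall that $C_p$ is also the infimum of $\int_M|\grad f|^p$ over locally Lipschitz $f$ with $f=1$ on $\Sigma$ and $f\to0$ at infinity. The sharp $p$-Penrose inequality of \cite{Xiao,MY,XYZ} states that $\madm\ge\m_p$ if the scalar curvature is non-negative, $\Sigma$ is minimal and connected, and $H_2(M,\Sigma)=0$. Equality holds exactly on Schwarzschild. (Connectedness is explicit in \cite{XYZ}. In \cite{MY} it enters through the connectedness of the level sets.) Our main result is the following.

\begin{theorem}[Additive $p$-Penrose inequality]\label{main}
Let $2<p<3$. Suppose $(M^3,g)$ is asymptotically flat with non-negative scalar curvature and minimal boundary $\Sigma=\Sigma_1\cup\dots\cup\Sigma_N$, $N\ge1$, and that $H_2(M,\Sigma)=0$. Then
\begin{equation}\label{additive}
\madm\ \ge\ \sum_{i=1}^N\m_{p,i}=\sum_{i=1}^N2\left(\frac{C_{p,i}}{K_p}\right)^{\frac1{3-p}}.
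\end{equation}
Equality holds exactly when $N=1$ and $(M,g)$ is the exterior of the horizon in Schwarzschild.
\end{theorem}

By Lefschetz duality, $H_2(M,\Sigma)=0$ is equivalent to $H_1(M;\R)=0$, so this hypothesis does not restrict $N$. It holds automatically when $\Sigma$ is outermost, since $M$ is then diffeomorphic to $\R^3$ minus $N$ balls \cite[Lemma 4.1]{HI}.

H\"older's inequality gives $\m_p^{3-p}=\sum_i\m_{p,i}^{3-p}\le N^{p-2}(\sum_i\m_{p,i})^{3-p}$. Hence Theorem \ref{main} also bounds the capacity of the whole boundary.

\begin{corollary}\label{cor}
Under the assumptions of Theorem \ref{main}, one has $\madm\ge N^{-\frac{p-2}{3-p}}\,\m_p$.
\end{corollary}

Capacity does not decrease when $\Sigma$ is replaced by an enclosing surface. So the corollary holds for any topology, with $N$ the number of components of the outermost horizon. The next theorem shows that the bound and the range of $p$ are optimal, and that the topological hypothesis in Theorem \ref{main} cannot be dropped.

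\begin{theorem}\label{sharp}
The following examples exist among asymptotically flat 3-manifolds with non-negative scalar curvature and minimal boundary.
\begin{itemize}
\item[(a)] For any $\mu_1,\dots,\mu_N>0$, there is a sequence with $H_2(M,\Sigma)=0$ along which $\madm\to\sum_i\mu_i$ and $\m_{p,i}\to\mu_i$ for all $i$ and all $1<p<3$. In particular, the constant in Corollary \ref{cor} is optimal.
\item[(b)] For any $1<p<2$ and $N\ge2$, there is an example with $H_2(M,\Sigma)=0$ which violates (\ref{additive}).
\item[(c)] For any $2<p<3$, there is an example with $N=1$ and $H_2(M,\Sigma)\ne0$ which violates (\ref{additive}).
\end{itemize}
\end{theorem}

At $p=2$, inequality (\ref{additive}) is Bray's. Thus, within $1<p<3$, the additive inequality holds precisely for $p\ge2$.

Mazurowski and Yao \cite[Section 1.2]{MY} asked how $\m_p$ depends on $p$, and in particular whether it is monotone. The level set estimate needed for Theorem \ref{main} answers this as well.

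\begin{theorem}\label{monotone}
Let $(M,g)$ be as in Theorem \ref{main}. Then $p\mapsto N^{-\frac1{3-p}}\,\m_p$ is non-increasing on $(1,3)$. In particular, $\m_p$ is non-increasing when $\Sigma$ is connected.
\end{theorem}

\subsection{Outline of proof}

Bray proves the mass-capacity inequality by doubling $M$ along its boundary and conformally closing the new end. In Section \ref{section:removal} we apply his construction to one component at a time. Let $h$ be the harmonic potential of $\Sigma_1$ with Neumann conditions on the other components. The metric $(1-h/2)^4g$ extends to a manifold in which $\Sigma_1$ is no longer a boundary, the other components are still minimal, and the mass has dropped by the harmonic capacity of $\Sigma_1$. In Section \ref{section:W} we compare the level sets of $h$ with those in Schwarzschild, and we prove Theorem \ref{monotone}.

We then build a test function for the $p$-energy by induction, removing the largest black hole first. The difficulty is that the conformal change shrinks the metric, so a test function costs more energy when it is carried back to $g$. This loss must be recovered from its interaction with $h$. The cross terms can be integrated by parts, but for $p>2$ the $p$-energy is too weak to absorb them where the gradient is small. In Section \ref{section:gluing} we therefore introduce a larger energy, which is quadratic for small gradients but agrees with the $p$-energy on the Schwarzschild potential. We prove a gluing inequality for it with no error term. This is the main new ingredient. Section \ref{section:proof} carries out the induction, and Section \ref{section:examples} contains the examples.

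\subsection{Further Discussion}

\begin{remark}
The threshold $p=2$ can be understood from two black holes at a large distance $d$. Their interaction lowers the ADM mass by an amount of order $d^{-1}$, while one expects it to lower the fluxes by an amount of order $d^{-(3-p)/(p-1)}$. The second effect dominates exactly when $p>2$.
\end{remark}

\begin{remark}
For $1<p<2$ and $N\ge2$, the inequality $\madm\ge\m_p$ is weaker than (\ref{additive}), and we do not address it here. Nor do we address the higher dimensional conjecture of \cite{MY}, since our proof uses the Gauss-Bonnet theorem.
\end{remark}

\section{Removing One Boundary Component}\label{section:removal}

We will work in a class of manifolds which can be doubled and compactified without loss of smoothness.

\begin{definition}
An asymptotically flat manifold $(M,g)$ with compact, possibly empty boundary is called reflective if it has non-negative scalar curvature, $H_1(M;\R)=0$, and
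\begin{itemize}
\item[(i)] outside a compact set $g=U^4\delta$, where $U$ is Euclidean harmonic and tends to $1$;
\item[(ii)] in Fermi coordinates $g=dr^2+\gamma_r$ along $\bd M$, the doubled metric $dr^2+\gamma_{|r|}$ is smooth.
\end{itemize}
\end{definition}

The Positive Mass Theorem, applied to the double, shows that a reflective manifold has non-negative mass. The following reduction is standard; compare \cite[Sections 2 and 6]{Bray} and \cite{Miao02}.

\begin{lemma}\label{approx}
Let $(M,g)$ be as in Theorem \ref{main}. There are reflective metrics $g_j$ on $M$ and numbers $\eps_j\to0$ such that $(1-\eps_j)g\le g_j\le(1+\eps_j)g$ and $\madm(g_j)\to\madm(g)$.
\end{lemma}

\begin{proof}
Choose a smooth function $\rho$ on $[0,\infty)$ with $0\le\rho(r)\le r$, which vanishes near $0$ and equals $r$ for $r\ge1$. In Fermi coordinates, replace $g$ by $g_\delta=dr^2+\gamma_{\delta\rho(r/\delta)}$. This metric is a product near $\Sigma$, and it converges uniformly to $g$ as $\delta\to0$. The only term in its scalar curvature that could be unbounded is $-\delta^{-1}\rho''\operatorname{tr}_\gamma\bd_r\gamma$. Since $\Sigma$ is minimal, the trace is $O(\delta)$ where $\rho''\ne0$. Hence $R_{g_\delta}\ge-\chi(r/\delta)$ for a fixed smooth, compactly supported $\chi\ge0$ which is constant on $[0,1]$.

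The function $\chi(r/\delta)$ tends to $0$ in every $L^q$ with $q<\infty$. By the Sobolev inequality and Moser iteration, for small $\delta$ the Neumann problem $8\lap_{g_\delta}\phi+\chi(r/\delta)\phi=0$ has a solution tending to $1$ at infinity, and $\phi\to1$ uniformly as $\delta\to0$. Its flux at infinity is $-\frac18\int\chi(r/\delta)\phi\to0$. Thus $\phi^4g_\delta$ has non-negative scalar curvature, satisfies (ii), and has mass tending to $\madm(g)$.

Finally, apply the Schoen-Yau density theorem to the smooth double (see \cite{SY81} and \cite[Chapter 3]{Lee}). It achieves (i) and keeps the scalar curvature non-negative, with an arbitrarily small change in the mass and an arbitrarily small uniform change in the metric. The construction cuts off the metric near infinity and then solves a uniquely solvable linear equation for a conformal factor. If the same cut-off is used in both ends, the result is invariant under the reflection, so (ii) is preserved.
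\end{proof}

Now let $(M,g)$ be reflective with mass $m$, and let $S$ be one component of $\bd M$. The \emph{harmonic potential of $S$} is the solution of
\begin{equation}\label{h-pde}
\lap h=0,\qquad h=1\ \text{ on }S,\qquad \bd_\nu h=0\ \text{ on }\bd M\setminus S,\qquad h\to0\ \text{ at infinity}.
\end{equation}
It satisfies $0<h\le1$. We write
\begin{equation}\label{cw}
c=\frac1{4\pi}\int_S|\grad h|\,da,\qquad w=1-\frac h2.
\end{equation}

\begin{proposition}\label{removal}
There is a reflective manifold $(\tilde M,\tilde g)$ of mass $m-c$ which contains $(M,w^4g)$, has the same end, and has every component of $\bd M\setminus S$ as a boundary component. In particular $c\le m$.
\end{proposition}

\begin{proof}
Double $M$ along $S$, and extend $h$ to the second copy as $2-h$. Then $w$ is a positive harmonic function with Neumann boundary conditions. It tends to $1$ in the original end and to $0$ in the new one. The metric $w^4g$ has non-negative scalar curvature. It satisfies (ii) because the even extension of $w$ across the boundary is harmonic, and hence smooth.

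In either end the metric is $(wU)^4\delta$, where $wU$ is Euclidean harmonic. In the new end $wU$ is positive and tends to $0$, so its Kelvin transform extends to a positive harmonic function near the origin. Adding one point therefore closes this end smoothly, and we call the result $(\tilde M,\tilde g)$. In the original end $h=c/|x|+O(|x|^{-2})$. Thus $wU=1+\frac{m-c}{2|x|}+O(|x|^{-2})$, and the mass is $m-c$. Since $S$ is connected, the Mayer-Vietoris sequence gives $H_1(\tilde M;\R)=0$.
\end{proof}

\section{A Comparison Estimate for W}\label{section:W}

\subsection{Computations on Schwarzschild}
For $1<p<3$ and $0\le t\le1$, define
\[
\alpha=\frac{3-p}{p-1},\qquad s(t)=t\left(1-\frac t2\right),\qquad F_p(t)=\int_0^ts(\tau)^{-\frac{2(p-2)}{p-1}}\,d\tau,\qquad L_p=F_p(1).
\]
The integral converges because $p<3$. On Schwarzschild of mass $z$, the harmonic potential of the horizon is $h_s=2z/(2|x|+z)$. The level set $\{h_s=t\}$ has area $4\pi z^2/s(t)^2$, and $|\grad h_s|=s(t)^2/z$ on it. So $u_s=F_p(h_s)/L_p$ has $p$-flux $4\pi L_p^{1-p}z^{3-p}$ through every level set, and is therefore the $p$-capacitary potential. It follows that on any $(M,g)$ we have
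\begin{equation}\label{normalization}
C_{p,i}=4\pi L_p^{1-p}\,\m_{p,i}^{3-p},\qquad C_p=4\pi L_p^{1-p}\,\m_p^{3-p}.
\end{equation}
Extend $u_s$ to the doubled Schwarzschild manifold as $2-u_s$, and let $W_s(t)=\int_{\{u_s=t\}}|\grad u_s|^2\,da$ for $0<t<2$. This function is smooth, positive, and independent of $z$. When $p=2$ it equals $4\pi s(t)^2$.

\subsection{The Comparison}
For a connected boundary, the next estimate is an integrated form of the inequality $Q_*\le0$ in \cite{MY}; see also \cite{Miao,MY2} for $p=2$. We need it with several boundary components and on almost every level, so we include a proof. It uses the level set method of Stern \cite{Stern} and the regularization in \cite{AMMO}.

\begin{proposition}\label{comparison}
Let $(M,g)$ be reflective, and let $S$ be a union of $N\ge1$ boundary components. Assume either that $p=2$ and $u$ solves (\ref{h-pde}), or that $1<p<3$, $S=\bd M$, and $u$ solves (\ref{u-pde}). Then
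\[
W(t):=\int_{\{u=t\}}|\grad u|^2\,da\le NW_s(t)\qquad\text{for almost every }t\in(0,1).
\]
\end{proposition}

\begin{proof}
Double $M$ along $S$ and extend $u$ as $2-u$. Then double the result along its whole boundary and extend $u$ evenly, taking two disjoint copies if that boundary is empty. We obtain a smooth manifold $\hat M$ without boundary and a proper $p$-harmonic function $u\colon\hat M\to(0,2)$. Its function $\hat W$ is symmetric about $t=1$ and equals $2W$ on $(0,1)$. In the end of $M$ we have $u=c_0|x|^{-\alpha}+o_1(|x|^{-\alpha})$ with $c_0>0$. This is classical for $p=2$ and is proved in \cite{BFM2} in general. Consequently
\begin{equation}\label{ends}
\hat W(t)/W_s(t)\to2\qquad\text{as }t\to0\text{ and as }t\to2.
\end{equation}

Fix a small $\delta>0$. For $\eps>0$, let $v$ solve
\[
\div\left((|\grad v|^2+\eps)^{\frac{p-2}2}\grad v\right)=0\quad\text{on }\Omega=\{\delta<u<2-\delta\},\qquad v=u\quad\text{outside }\Omega.
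\]
Then $v$ is smooth in $\Omega$ and has the same reflection symmetries as $u$. As $\eps\to0$, it converges to $u$ uniformly and in $C^1_{\rm loc}(\Omega)$; see \cite{DB,AMMO}. For $p=2$ we simply have $v=u$.

Let $t\in(\delta,1)$ be a regular value of $v$. By the maximum principle on $\hat M$, every component of $\{v>t\}\cap M$ meets $S$, and every component of $\{v<t\}\cap M$ contains the end. Since $H_1(M;\R)=0$, the Mayer-Vietoris sequence shows that $\{v=t\}\cap M$ has at most $N$ components. So the closed surface $\Sigma_t=\{v=t\}\subset\hat M$ has at most $2N$ components, and $\int_{\Sigma_t}\frac12R_{\Sigma_t}\le8\pi N$ by Gauss-Bonnet. By symmetry the same holds for $t>1$.

Write $y=|\grad v|$ and $\nu=\grad v/y$. Let $A$ and $H$ be the second fundamental form and mean curvature of $\Sigma_t$ with respect to $\nu$. The equation says that
\begin{equation}\label{v-equation}
\lap v=(2-p)\frac{\grad^2v(\grad v,\grad v)}{y^2+\eps},\qquad\text{so that}\qquad Hy=-a\,v_{\nu\nu},\quad a=1+\frac{(p-2)y^2}{y^2+\eps}.
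\end{equation}
Note that $a$ lies between $1$ and $p-1$. The vector field $X=\grad y-(\lap v)\nu$ satisfies $\la X,\nu\ra=-Hy$. Where $y>0$, the Bochner formula and the Gauss equation give
\[
\frac{\div X}y=|A|^2+\ric(\nu,\nu)-H^2+\frac{|\grad^{\Sigma_t}y|^2}{y^2}-\frac{Hv_{\nu\nu}}y\ \ge\ \left(\frac1a-\frac14\right)H^2-\frac{R_{\Sigma_t}}2.
\]

Next we account for the critical points, keeping $\eps$ fixed. By (\ref{v-equation}), locally $|\lap v|\le Cy^2$ and $|\grad\lap v|\le Cy$. Hence $(\lap v)\nu$ extends by zero to a locally Lipschitz field with divergence $O(y)$. The Bochner formula and Kato's inequality give $\lap y\ge-Cy$ in the sense of distributions. Thus $\div X$ is a Radon measure which is locally bounded below by $-Cy\,dV$. By Sard's theorem and the co-area formula, the union of the critical levels is a null set for $y\,dV$, so $\div X$ is non-negative on it.

Set $J(t)=\int_{\Sigma_t}Hy\,da$ and $W_\eps(t)=\int_{\Sigma_t}y^2\,da$. Testing $\div X$ and $\div(y\grad v)=(1-\frac2a)Hy^2$ against functions of $v$, we find that
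\begin{equation}\label{system}
-J'\ge\int_{\Sigma_t}\left(\frac1a-\frac14\right)H^2\,da-8\pi N,\qquad W_\eps'=\int_{\Sigma_t}\left(1-\frac2a\right)Hy\,da
\end{equation}
in the sense of distributions on $(\delta,2-\delta)$.

Now let $\eps\to0$. By the co-area formula, $W_\eps\to\hat W$ as distributions. We have $\frac1a-\frac14\ge\frac14$ and $J^2\le W_\eps\int_{\Sigma_t}H^2$. Testing the first relation in (\ref{system}) against the square of a cut-off function therefore bounds $t\mapsto\int_{\Sigma_t}H^2$ in $L^1_{\rm loc}$, uniformly in $\eps$. Also $|\frac1a-\frac1{p-1}|\,y\le C\sqrt\eps$. By the Cauchy-Schwarz inequality and the co-area formula, it follows that
\[
\int_{\Sigma_t}\left|\frac1a-\frac1{p-1}\right|\left(|H|y+y^2\right)da\to0\qquad\text{in }L^1_{\rm loc}.
\]
Let $k(t)$ be the value of $H/|\grad u_s|$ on $\{u_s=t\}$, and insert $H^2\ge2kHy-k^2y^2$ into (\ref{system}). Letting $\eps\to0$ and then $\delta\to0$, we obtain the distributional inequality
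\[
\mathcal L\hat W:=\frac1\alpha\left(\hat W''+2bk\hat W'\right)+bk^2\hat W\ge-8\pi N\quad\text{on }(0,2),\qquad b=\frac1{p-1}-\frac14.
\]
On Schwarzschild the level sets are single spheres and no terms are discarded, so $\mathcal LW_s=-4\pi$. Therefore $\zeta=\hat W/W_s-2N$ satisfies
\[
\zeta''+2\left(\frac{W_s'}{W_s}+bk\right)\zeta'\ge\frac{4\pi\alpha}{W_s}\,\zeta.
\]
A smooth change of the variable $t$ removes the first order term. Since $\zeta\ge-2N$, we see that $\zeta$ is locally semiconvex. Thus it has a continuous representative, which is convex in the new variable wherever it is positive. By (\ref{ends}), its limits at both endpoints are non-positive. Hence $\zeta\le0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{monotone}]
Capacities are continuous under the convergence in Lemma \ref{approx}, so we may assume that $(M,g)$ is reflective. Let $1<p<q<3$, let $u$ solve (\ref{u-pde}), and put $\tau=F_p^{-1}(L_pu)$. Conservation of flux, (\ref{normalization}), and Proposition \ref{comparison} give
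\[
\int_{\{\tau=t\}}|\grad\tau|^{p-1}\,da=4\pi\m_p^{3-p}s(t)^{2(p-2)},\qquad\int_{\{\tau=t\}}|\grad\tau|^2\,da\le4\pi Ns(t)^2
\]
for almost every $t$. By H\"older's inequality,
\[
\int_{\{\tau=t\}}|\grad\tau|^{q-1}\,da\le4\pi N^{\frac{q-p}{3-p}}\m_p^{3-q}s(t)^{2(q-2)}.
\]
Use $F_q(\tau)/L_q$ as a competitor for $C_q$. The co-area formula yields $C_q\le4\pi L_q^{1-q}N^{\frac{q-p}{3-p}}\m_p^{3-q}$. By (\ref{normalization}), this says that $\m_q\le N^{\frac1{3-q}-\frac1{3-p}}\m_p$.
\end{proof}

\section{Gluing Test Functions}\label{section:gluing}

In this section and the next, we fix $2<p<3$ and write $F=F_p$, $L=L_p$, and $\theta=\frac{p-2}p$. On $(0,1]$, the function $s$ is increasing and $F'$ is decreasing.

\subsection{A Modified Energy}
Define
\[
G(x)=\begin{cases}x^3,&0\le x\le1,\\[1mm]\dfrac{x^p-(3-p)x^2}{p-2},&x\ge1,\end{cases}
\qquad\quad E(x)=(3-p)x^2+(p-2)G(x).
\]
The function $G$ is $C^1$ and increasing. The ratio $E(x)/x^p$ is decreasing on $(0,1]$ and equals $1$ for $x\ge1$. The weighted AM-GM inequality $x^p\le(3-p)x^2+(p-2)x^3$ shows that $G(x)\le x^3$. For $\sigma>0$ and $y\ge0$ set
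\[
P(\sigma,y)=\sigma^4G(y/\sigma^2),\qquad\text{so that}\qquad0\le P(\sigma,y)\le y^3/\sigma^2.
\]

\begin{definition}
A test function is a locally Lipschitz function $\varphi\colon M\to(0,1]$ which tends to $0$ at infinity. Its energy at scale $z>0$ is
\[
\E_z(\varphi;g)=\frac1{4\pi L}\int_MF'(\varphi)\Big[(3-p)|\grad\varphi|^2+(p-2)z^{-2}P\big(s(\varphi),z|\grad\varphi|\big)\Big]\,dV.
\]
\end{definition}

\begin{lemma}\label{energy}
Let $\varphi$ be a test function, and let $f=z^\theta F(\varphi)$.
\begin{itemize}
\item[(a)] One has $\int_M|\grad f|^p\,dV\le4\pi L\,\E_z(\varphi;g)$.
\item[(b)] If $z'\ge z$, then $f=(z')^\theta F(\psi)$ for a test function $\psi$ with $\E_{z'}(\psi;g)\le\E_z(\varphi;g)$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $B=z^{-2/p}s(\varphi)^{2/(p-1)}$. Then $B^p=z^{-2}F'(\varphi)s(\varphi)^4$ and $|\grad f|/B=z|\grad\varphi|/s(\varphi)^2$. So the integrand in $\E_z$ equals $B^pE(|\grad f|/B)$. By the properties of $E(x)/x^p$, this expression is at least $|\grad f|^p$ and is non-decreasing in $B$. The first fact gives (a). In (b) we have $\psi\le\varphi$. Passing from $(z,\varphi)$ to $(z',\psi)$ therefore does not increase $B$, and it leaves $f$ unchanged.
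\end{proof}

\subsection{Two Elementary Inequalities}

\begin{lemma}\label{subadditive}
For $\sigma_0,\sigma_1>0$ and $y_0,y_1\ge0$, one has
\[
P(\sigma_0+\sigma_1,\,y_0+y_1)\le P(\sigma_0,y_0)+\frac{2y_1^3}{\sigma_1^2}.
\]
\end{lemma}

\begin{proof}
Let $\gamma(x)=\min\{x^3,x^p\}$. Direct computation gives $4G-2xG'=-2\gamma$. We claim that
\begin{equation}\label{G-prime}
G'(x)\le3\cdot2^{1/3}\,\gamma(x)^{2/3}.
\end{equation}
This is clear for $x\le1$. For $x\ge1$, put $\xi=x^{p-2}$ and $\lambda=\frac{2p-3}{3(p-2)}>1$. Then
\[
\frac{G'(x)}{3x^{2p/3}}=\frac{p\xi-2(3-p)}{3(p-2)}\,\xi^{-\lambda}.
\]
The right hand side is largest at $\xi_0=2(2p-3)/p$, where it equals $2\xi_0^{-\lambda}$. Since $\log\xi_0\ge1-1/\xi_0=1/(2\lambda)$, this maximum is at most $2e^{-1/2}<2^{1/3}$. This proves (\ref{G-prime}).

Now differentiate $P$ along the segment $(\sigma,y)=(\sigma_0+t\sigma_1,y_0+ty_1)$, $0\le t\le1$. With $x=y/\sigma^2$, the derivative is
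\[
-2\sigma_1\sigma^3\gamma(x)+y_1\sigma^2G'(x)\le-2\sigma_1\sigma^3\gamma(x)+3\left(\frac{2y_1^3}{\sigma_1^2}\right)^{1/3}\left(\sigma_1\sigma^3\gamma(x)\right)^{2/3}\le\frac{2y_1^3}{\sigma_1^2},
\]
by (\ref{G-prime}) and the AM-GM inequality. Integrating in $t$ proves the lemma.
\end{proof}

\begin{lemma}\label{gain}
Let $h,\psi\in(0,1]$, and put $w=1-\frac h2$, $\kappa=\frac{1-\psi}2$, and $\varphi=1-w(1-\psi)$. Then $s(\varphi)-w^{3/2}s(\psi)$ is positive, and
\[
s(\varphi)-w^{3/2}s(\psi)\ge\sqrt2\,\kappa^{3/2}s(h).
\]
\end{lemma}

\begin{proof}
Write $\tau=1-\psi=2\kappa\in[0,1)$. Since $2s(t)=1-(1-t)^2$, we have
\[
s(\varphi)-w^{3/2}s(\psi)=\frac{\tau^2(1-w^2)+(1-\tau^2)(1-w^{3/2})}2\ge\frac{1-w^2}2\cdot\frac{3+\tau^2}4>0.
\]
Here we used $1-w^{3/2}\ge\frac34(1-w^2)$, which follows from the concavity of $x^{3/4}$. Moreover $\frac12(1-w^2)\ge w(1-w)=\frac12s(h)$ and $\frac14(3+\tau^2)\ge\tau^{1/2}\ge\tau^{3/2}$. The product is thus at least $\frac12\tau^{3/2}s(h)=\sqrt2\,\kappa^{3/2}s(h)$.
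\end{proof}

\subsection{The Gluing Inequality}

\begin{proposition}\label{gluing}
Let $(M,g)$ be reflective, let $S$ be a boundary component, and let $h$, $c$, $w$ be given by (\ref{h-pde}) and (\ref{cw}). For any test function $\psi$ and any $z>0$, the test function
\[
\varphi=\max\{h,\ 1-w(1-\psi)\}
\]
satisfies
\[
\E_z(\varphi;g)\le\E_z(\psi;w^4g)+(3-p)c+(p-2)z.
\]
In addition, $\E_z(h;g)\le(3-p)c+(p-2)z$.
\end{proposition}

\begin{proof}
All gradients and volumes below refer to $g$. The co-area formula and Proposition \ref{comparison}, applied to $h$ with $N=1$, give
\begin{equation}\label{h-bounds}
\int_MF'(h)|\grad h|^2\,dV=4\pi Lc,\qquad\int_MF'(h)\frac{|\grad h|^3}{s(h)^2}\,dV\le4\pi L.
\end{equation}
Since $P(\sigma,y)\le y^3/\sigma^2$, this proves the last assertion.

Define the locally Lipschitz functions
\[
I=\int_h^\varphi(1-t)F'(t)\,dt\ge0,\qquad\Gamma=F(h)+\frac Iw.
\]
We claim that almost everywhere
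\begin{align}
\label{quadratic}
F'(\varphi)|\grad\varphi|^2&\le F'(\psi)\,w^2|\grad\psi|^2+\la\grad\Gamma,\grad h\ra,\\
\label{cubic}
F'(\varphi)P\big(s(\varphi),z|\grad\varphi|\big)&\le F'(\psi)\,w^6P\big(s(\psi),zw^{-2}|\grad\psi|\big)+z^3F'(h)\frac{|\grad h|^3}{s(h)^2}.
\end{align}
Almost everywhere on $\{\varphi=h\}$ we have $\grad\varphi=\grad h$ and $\grad\Gamma=F'(h)\grad h$, so both inequalities hold there.

Now consider the open set $\{\varphi>h\}$, where $\varphi=1-w(1-\psi)\ge\psi$. There $F'(\varphi)\le\min\{F'(\psi),F'(h)\}$. With $\kappa=(1-\psi)/2$, one computes
\[
\grad\varphi=w\grad\psi+\kappa\grad h,\qquad
\grad\Gamma=2\kappa F'(\varphi)\grad\varphi+\left(\frac{hF'(h)}{2w}+\frac I{2w^2}\right)\grad h.
\]
The first identity gives $|\grad\varphi|^2=w^2|\grad\psi|^2+2\kappa\la\grad\varphi,\grad h\ra-\kappa^2|\grad h|^2$. In the second, the coefficient of $\grad h$ is non-negative. Together these facts prove (\ref{quadratic}).

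For (\ref{cubic}), apply Lemma \ref{subadditive} with
\[
\sigma_0=w^{3/2}s(\psi),\qquad\sigma_1=s(\varphi)-\sigma_0,\qquad y_0=zw|\grad\psi|,\qquad y_1=z\kappa|\grad h|.
\]
We have $z|\grad\varphi|\le y_0+y_1$, and $P$ is increasing in its second argument. Lemma \ref{gain} gives $\sigma_1>0$ and $\sigma_1^2\ge2\kappa^3s(h)^2$. Hence
\[
P\big(s(\varphi),z|\grad\varphi|\big)\le P(\sigma_0,y_0)+\frac{2y_1^3}{\sigma_1^2}\le w^6P\big(s(\psi),zw^{-2}|\grad\psi|\big)+\frac{z^3|\grad h|^3}{s(h)^2}.
\]
Multiplying by $F'(\varphi)$ proves (\ref{cubic}).

It remains to integrate. We have $\Gamma=L$ on $S$ and $\Gamma\to0$ at infinity. Also $\bd_\nu h=0$ on $\bd M\setminus S$ and $|\grad h|=O(|x|^{-2})$. Since $h$ is harmonic, the integral of $\la\grad\Gamma,\grad h\ra$ over the region inside a large coordinate sphere tends to $4\pi Lc$. Multiply (\ref{quadratic}) by $3-p$ and (\ref{cubic}) by $(p-2)z^{-2}$, add them, and integrate. The metric $w^4g$ has gradient norm $w^{-2}|\grad\psi|$ and volume form $w^6dV$, so the terms containing $\psi$ add up to $4\pi L\,\E_z(\psi;w^4g)$. The proposition now follows from (\ref{h-bounds}).
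\end{proof}

\section{Proof of the Additive Inequality}\label{section:proof}

\begin{proposition}\label{induction}
Let $(M,g)$ be reflective with mass $m$. Let $\Sigma_1,\dots,\Sigma_k$ be distinct boundary components, not necessarily all of them, and let $h$ be the harmonic potential of $\Sigma_1$. Given $z_1\ge\dots\ge z_k>0$, define $t_i\in(0,1]$ by $z_1^\theta F(t_i)=z_i^\theta L$. Then there is a test function $\varphi$ such that
\[
\varphi\ge t_i+\tfrac12(1-t_i)h\quad\text{on each }\Sigma_i,\qquad\E_{z_1}(\varphi;g)\le(3-p)m+(p-2)\sum_{i=1}^kz_i.
\]
\end{proposition}

\begin{proof}
We argue by induction on $k$, for all reflective manifolds at once. Take $S=\Sigma_1$ in (\ref{cw}). If $k=1$, then $\varphi=h$ works by Proposition \ref{gluing}, because $t_1=1$ and $c\le m$.

Let $k\ge2$. Apply the induction hypothesis to the manifold $(\tilde M,\tilde g)$ of Proposition \ref{removal}, with the components $\Sigma_2,\dots,\Sigma_k$ and the numbers $z_2,\dots,z_k$. This gives a test function $\tilde\varphi$ on $\tilde M$ with $z_2^\theta F(\tilde\varphi)\ge z_i^\theta L$ on $\Sigma_i$ for $i\ge2$. Define $\psi$ on $M\subset\tilde M$ by $z_1^\theta F(\psi)=z_2^\theta F(\tilde\varphi)$. Then $\psi\ge t_i$ on $\Sigma_i$ for $i\ge2$, and Lemma \ref{energy}(b) gives
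\[
\E_{z_1}(\psi;w^4g)\le\E_{z_2}(\tilde\varphi;\tilde g)\le(3-p)(m-c)+(p-2)\sum_{i=2}^kz_i.
\]
Let $\varphi$ be the function from Proposition \ref{gluing}, applied with $z=z_1$. It satisfies the required energy bound and equals $1$ on $\Sigma_1$. On $\Sigma_i$ with $i\ge2$, it is at least $1-w(1-t_i)=t_i+\frac12(1-t_i)h$.
\end{proof}

To pass from test functions to fluxes we use Picone's inequality \cite{AH}. Let $u$ solve (\ref{u-pde}). For $f\ge0$, Young's inequality gives $|\grad f|^p\ge|\grad u|^{p-2}\la\grad u,\grad(f^p/u^{p-1})\ra$. If $f$ is Lipschitz with compact support, integration by parts yields
\begin{equation}\label{picone}
\int_M|\grad f|^p\,dV\ge\int_\Sigma f^p|\grad u|^{p-1}\,da.
\end{equation}
This is valid for all $1<p<3$. Applying it to $(f-\delta)_+$ and letting $\delta\to0$ extends it to all locally Lipschitz $f\ge0$ that tend to $0$ at infinity.

\begin{proof}[Proof of Theorem \ref{main}]
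Write $\m_i=\m_{p,i}$, and order the components so that $\m_1\ge\dots\ge\m_N>0$. Fix $z_1\ge\dots\ge z_N>0$. Let $g_j$ be the metrics from Lemma \ref{approx}. Let $h_j$ and $\varphi_j$ be the functions in Proposition \ref{induction} for $g_j$, and put $f_j=z_1^\theta F(\varphi_j)$. Apply (\ref{picone}) in the original metric $g$ and Lemma \ref{energy}(a) in the metric $g_j$. This gives
\begin{equation}\label{upper}
\limsup_{j\to\infty}\frac1{4\pi L}\int_\Sigma f_j^p|\grad u|^{p-1}\,da\le(3-p)\madm+(p-2)\sum_{i=1}^Nz_i.
\end{equation}
On $\Sigma_i$ we have $f_j\ge z_i^\theta L$. By (\ref{normalization}), the left hand side of (\ref{upper}) is therefore at least $\sum_iz_i^{p-2}\m_i^{3-p}$. The choice $z_i=\m_i$ proves (\ref{additive}).

We turn to the equality case. For $N=1$, it is the rigidity statement of \cite{MY,XYZ} recalled in the introduction. So let $N\ge2$; we must show that the inequality is strict. Take $z_i=\m_i$ for $i<N$ and $z_N=(1-\eta)\m_N$, where $0<\eta<\frac12$. Below, $c_1,c_2,c_3$ are positive constants independent of $\eta$ and $j$. Since $F(t_N)\le(1-\eta)^\theta L$, we have $1-t_N\ge c_1\eta$. Since $F'\ge F'(1)>0$, Proposition \ref{induction} gives the better bound
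\[
f_j\ge z_N^\theta L+c_2\,\eta\,h_j\qquad\text{on }\Sigma_N.
\]
Because $g_j\to g$ uniformly, the $h_j$ form a minimizing sequence for the Dirichlet energy of $g$ among functions equal to $1$ on $\Sigma_1$ and decaying at infinity. So they converge in energy, and hence in $L^2(\Sigma)$, to the harmonic potential of $\Sigma_1$ in $(M,g)$. This potential is positive on $\Sigma_N$ by the Hopf lemma. The left hand side of (\ref{upper}) is thus at least $\sum_iz_i^{p-2}\m_i^{3-p}+c_3\eta$. Finally,
\[
z_N^{p-2}\m_N^{3-p}-(p-2)z_N=(3-p)\m_N+O(\eta^2).
\]
We conclude that $(3-p)(\madm-\sum_i\m_i)\ge c_3\eta-O(\eta^2)$, which is positive for small $\eta$.
\end{proof}

\section{Examples with Distant Black Holes}\label{section:examples}

We prove Theorem \ref{sharp} using Misner's method of images \cite{Misner}. In this section $1<p<3$. Schwarzschild covers (a) for $N=1$, so assume $N\ge2$. Fix numbers $\mu_i>0$ and distinct points $x_i\in\R^3$. For large $d$, set
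\[
r_i=|x-dx_i|,\qquad B_i=\{r_i<\mu_i/2\},\qquad M_d=\R^3\setminus\bigcup_iB_i.
\]
Let $\mathcal K_i\phi=\frac{\mu_i}{2r_i}\,\phi\circ\iota_i$ be the Kelvin transform, where $\iota_i$ is inversion in $\bd B_i$. By the contraction principle, for large $d$ there are bounded positive harmonic functions $\phi_i$ on $B_i$ such that
\[
\phi_i=1+\sum_{j\ne i}\mathcal K_j\phi_j.
\]
This formula extends $\phi_i$ to $M_d\cup B_i$. The function $U=1+\sum_j\mathcal K_j\phi_j\ge1$ is harmonic on $M_d$, and $U=\phi_i+\mathcal K_i\phi_i$ for each $i$. Hence $\iota_i$ is an isometry of $U^4\delta$ near $\bd B_i$. Thus $(M_d,U^4\delta)$ is scalar flat and reflective, with totally geodesic boundary.

Put $\ell=\frac14\min_{i\ne j}|x_i-x_j|$ and $\lambda_i=\sum_{j\ne i}\frac{\mu_j}{2|x_i-x_j|}$. Since $\phi_j=1+O(d^{-1})$ on $B_j$, we have $\phi_i=1+\lambda_i/d+O((1+r_i)d^{-2})$ for $r_i\le\ell d$. It follows that
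\begin{gather}
\label{U-expansion}
U=\left(1+\frac{\lambda_i}d\right)\left(1+\frac{\mu_i}{2r_i}\right)\left(1+O\left(\frac{r_i}{d^2}\right)\right)\qquad\text{on }A_i=\left\{\frac{\mu_i}2\le r_i\le\ell d\right\},\\
\label{mass-expansion}
\madm=\sum_i\mu_i\,\phi_i(dx_i)=\sum_i\mu_i\left(1+\frac{\lambda_i}d\right)+O(d^{-2}).
\end{gather}
The first two factors in (\ref{U-expansion}) define a Schwarzschild metric of mass $\mu_i(1+\lambda_i/d)^2$. Its horizon has $p$-capacity
\[
D_i=K_p\left(\frac{\mu_i}2\right)^{3-p}\left(1+\frac{\lambda_i}d\right)^{2(3-p)}.
\]

\begin{lemma}\label{lower}
As $d\to\infty$, one has $C_p(M_d)\ge\sum_iD_i-O(d^{-\alpha})-o(d^{-1})$.
\end{lemma}

\begin{proof}
Let $f$ be Lipschitz with compact support and equal to $1$ on $\bd M_d$. In Euclidean terms its $p$-energy is $\int U^{2(3-p)}|Df|^p\,dx$. Let $e_i$ be the contribution of $A_i$ and $e_0$ the contribution of the rest of $M_d$. Let $\bar f_i$ be the Euclidean mean of $f$ on $\{r_i=\ell d\}$. Integration along rays and H\"older's inequality give
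\[
1-\bar f_i\le\int_{A_i}\frac{|Df|}{4\pi r_i^2}\,dx\le e_i^{\frac1p}\rho_i^{\frac{p-1}p},\qquad\rho_i=\int_{A_i}(4\pi r_i^2)^{-\frac p{p-1}}U^{-2\alpha}\,dx.
\]
On the whole exterior of the Schwarzschild metric above, the corresponding integral equals $D_i^{-1/(p-1)}$. By (\ref{U-expansion}), therefore,
\[
\rho_i\le D_i^{-\frac1{p-1}}+\frac C{d^2}\int_{\mu_i/2}^{\ell d}r^{-\alpha}\,dr=D_i^{-\frac1{p-1}}+o(d^{-1}).
\]
The region outside the shells $A_i$ is a dilation by $d$ of a fixed exterior domain. The Sobolev and trace inequalities on that domain give $|\bar f_i|\le(e_0/N)^{1/p}(Cd^{-\alpha})^{(p-1)/p}$. Adding the bounds for $1-\bar f_i$ and $\bar f_i$, and using H\"older's inequality again, we get
\[
e_i+\frac{e_0}N\ge(\rho_i+Cd^{-\alpha})^{1-p}.
\]
Summing over $i$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
(a) By (\ref{mass-expansion}), $\madm\to\sum_i\mu_i$. Apply (\ref{picone}) to a fixed non-negative, compactly supported function of $r_i$ which equals $1$ on $\bd B_i$. Letting $d\to\infty$ and then optimizing over this function gives $\limsup C_{p,i}\le K_p(\mu_i/2)^{3-p}$. Lemma \ref{lower} gives the matching lower bound for $\sum_iC_{p,i}$. Hence $\m_{p,i}\to\mu_i$ for each $i$. When the $\mu_i$ are equal, the two sides of Corollary \ref{cor} have the same limit.

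(b) Take all $\mu_i=1$, and place the $x_i$ at the vertices of a regular $N$-gon. By symmetry, the fluxes are equal and the $\lambda_i$ have a common value $\lambda>0$. Since $p<2$, we have $\alpha>1$. Lemma \ref{lower} and (\ref{mass-expansion}) then give
\[
\sum_i\m_{p,i}\ge N\left(1+\frac{2\lambda}d\right)-o(d^{-1}),\qquad\madm=N\left(1+\frac\lambda d\right)+O(d^{-2}).
\]
So (\ref{additive}) fails for large $d$.

(c) Take all $\mu_i=1$. Given $N$, choose $d$ so large that $\madm\le2N$, $1\le U\le3$, and $C_p(M_d)\ge2^{p-4}K_pN$. Double $M_d$ along its whole boundary. Choose $\Lambda$ so that the closed balls $\bar B_i$ lie in $\{|x|<\Lambda/16\}$, and let $U_0=(\Lambda/|x|)^{1/2}$. This function is superharmonic, and $U_0^4\delta$ is a round cylinder. Let $\Theta$ be a smooth convex function with $\Theta(t)=|t|$ for $|t|\ge\frac14$. On the second sheet, discard the region $|x|>4\Lambda$ and replace $U$ by the smoothed minimum
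\[
\tilde U=\tfrac12\big(U+U_0-\Theta(U-U_0)\big).
\]
Then $\tilde U$ is superharmonic and $\tilde U\ge U/8$. It equals $U$ for $|x|\le\Lambda/16$ and equals $U_0$ near $|x|=4\Lambda$. We obtain an asymptotically flat manifold $M'$ with non-negative scalar curvature, mass at most $2N$, and connected totally geodesic boundary.

Let $f$ be a compactly supported competitor for $C_p(M')$. Let $f_1$ and $f_2$ be its restrictions to the two sheets, with $f_2$ extended by $1$. Then $f_1+1-f_2$ is a competitor for $C_p(M_d)$, and so
\[
C_p(M_d)\le2^{p-1}8^{2(3-p)}C_p(M').
\]
Thus $\m_p(M')\ge c(p)N^{1/(3-p)}$ for some $c(p)>0$. Since $p>2$, this exceeds $2N$ for large $N$, and (\ref{additive}) fails on $M'$. By Theorem \ref{main}, $H_2(M',\bd M')\ne0$.
\end{proof}

\end{document}
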